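# The length of asymptotic paths and Poincaré functions of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős asked how short an asymptotic path of an entire function $f$ can be made, both for the value $\infty$ and for finite asymptotic values. We show that the two questions have very different answers.

For every $\rho>1/2$ we obtain, from a Poincaré function of a quadratic polynomial, a function of order at most $\rho$ with a finite asymptotic value, all of whose asymptotic paths for this value have length at least $r^{1+\delta}$ in the disc of radius $r$. The largest possible $\delta$ grows linearly with the order. In contrast, every transcendental entire function tends to $\infty$ along a path of length $O(r\sqrt{\log\log M(r,f)})$, and this bound is sharp.

## 1. Introduction

This article concerns the geometry of *asymptotic paths*. By a *path* we mean a curve $\Gamma\colon[0,\infty)\to\mathbb C$ that tends to infinity. If an entire function $f$ has limit $a$ along $\Gamma$, then $a$ is an *asymptotic value* of $f$. By Iversen's theorem, $\infty$ is an asymptotic value of every transcendental entire function.

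Let $\ell(r,\Gamma)$ be the total length of the part of $\Gamma$ in $\{|z|\le r\}$. Erdős asked for a path on which $f\to\infty$ and $\ell(r,\Gamma)$ grows as slowly as possible, and for an estimate of this growth in terms of the maximum modulus $M(r,f)$. He asked the same question for finite asymptotic values. See [HL, Problem 2.41], and compare [HL, Problem 2.7].

Hayman [Hay] showed that $f\to\infty$ along some ray when $\log M(r,f)=O((\log r)^2)$. Gol'dberg and Eremenko [GE] and Toppila [Top] showed that $\ell(r,\Gamma)=O(r)$ cannot be achieved in general, even for functions of order zero. The paper [GE] also contains such examples for finite asymptotic values. In the other direction, Chang [Cha] proved that a function of order $\rho$ tends to infinity along a path with
$$\ell(r,\Gamma)=O(r^{1+\rho/2+\varepsilon}).\tag{1.1}$$
Lewis, Rossi and Weitsman [LRW] and Wu [Wu] bounded the length by powers of $\log|f|$.

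These are the best results known to us. They leave open, for both kinds of asymptotic value, whether an additional power of $r$ is ever needed. We show that it is needed for finite values and never for $\infty$.

### Poincaré functions

Let $\beta$ be a repelling fixed point of a polynomial $P$, with multiplier $\lambda$. The associated *Poincaré function* is the entire function $L$ with $L(0)=\beta$, $L'(0)=1$ and
$$L(\lambda z)=P(L(z)).\tag{1.2}$$
DeZotti and Rempe-Gillen [DR] used (1.2) to convert the small-scale fractal geometry of the Julia set $J(P)$ into behaviour of $L$ near infinity. In this way they transferred hyperbolic dimension from $P$ to $L$.

We apply their idea to length. If $J(P)$ is a dendrite, then a path on which $L$ grows slowly must follow a magnified copy of $J(P)$, with a relative error that decays like a power of $|z|$. If moreover all arcs in $J(P)$ are fractal, then the path is long.

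**Theorem 1.1 (Long paths to a finite value).** *Let $\rho>1/2$. There are $\delta>0$ and a Poincaré function $L$ of a quadratic polynomial such that*
$$f(z)=\frac{L(z)-L(0)}{z}$$
*has order at most $\rho$, has the asymptotic value $0$, and has the following property. If $f$ is bounded on a path $\Gamma$, then $\ell(r,\Gamma)\ge r^{1+\delta}$ for all sufficiently large $r$.*

By Wiman's theorem, non-constant functions of order less than $1/2$ have no finite asymptotic values. We complement Theorem 1.1 with an upper bound. Here $\tau<1/2$ is the exponent in Littlewood's inequality (Theorem 2.3).

**Theorem 1.2 (Upper bound for finite values).** *Let $a\in\mathbb C$ be an asymptotic value of a transcendental entire function $f$. Then $f\to a$ along a path $\Gamma$ with*
$$\ell(r,\Gamma)=O\big(r(\log r)^3(\log M(8r,f))^{\tau}\big).$$

Define
$$e(f,a)=\inf_\Gamma\ \limsup_{r\to\infty}\frac{\log\ell(r,\Gamma)}{\log r},$$
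where $\Gamma$ ranges over the paths on which $f\to a$. Let $E(\rho)$ be the supremum of $e(f,a)$ over all transcendental entire functions of order at most $\rho$ and their finite asymptotic values.

**Corollary 1.3 (The length exponent).** *There is a constant $\kappa\in(0,1/2)$ such that $1<E(\rho)\le1+\kappa\rho$ for all $\rho>1/2$, and $(E(\rho)-1)/\rho\to\kappa$ as $\rho\to\infty$.*

We do not determine the value of $\kappa$, and we give no example of order exactly $1/2$.

### Paths on which the function tends to infinity

For the value $\infty$ we obtain the exact order of magnitude.

**Theorem 1.4 (Short paths to infinity).** *There is an absolute constant $C$ such that every transcendental entire function $f$ tends to infinity along a path $\Gamma$ with*
$$\ell(r,\Gamma)\le C\,r\sqrt{\log\log M(r,f)}$$
*for all sufficiently large $r$. In particular, $\ell(r,\Gamma)=O(r\sqrt{\log r})$ if $f$ has finite order.*

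**Theorem 1.5 (Sharpness).** *For every $\rho>0$ there is a transcendental entire function $f$ of order at most $\rho$ such that*
$$\limsup_{r\to\infty}\frac{\ell(r,\Gamma)}{r\sqrt{\log r}}>0$$
*for every path $\Gamma$ on which $f\to\infty$.*

So the factor $r^{\rho/2+\varepsilon}$ in (1.1) can be replaced by $\sqrt{\log r}$, and by nothing of smaller order.

### Related methods

Eremenko [Ere] used iterated polynomials to obtain lower bounds in Littlewood's inequality. Poincaré functions serve as counterexamples in function theory in [ER] and [Gey]. Proposition 3.3 is an elementary relative of the theorem of Bishop and Jones [BJ] on uniformly wiggly sets.

Building a path from short steps, each of which increases $\log|f|$, is the strategy of [LRW]. We estimate these steps by De Giorgi's iteration [DG], carried out in the inner metric of a level set. Spirals were used as obstacles in [GE], and Theorem 1.5 makes that idea quantitative.

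## 2. Notation and preliminaries

We write $D(z,r)$ for an open disc, $\mathbb D=D(0,1)$ and $M(r)=M(r,f)$.

### Quadratic polynomials

For $c$ in the Mandelbrot set $\mathcal M$, let
$$P(z)=z^2+c,\qquad \beta=\tfrac12\big(1+\sqrt{1-4c}\big),\qquad \lambda=2\beta .$$
Thus $\beta$ is the fixed point at which the external ray of angle zero lands. When $|\lambda|>1$, the Poincaré function $L$ at $\beta$ has order $\log2/\log|\lambda|$; see [ER, §3].

We call $c$ *admissible* if $P^k(0)=\beta$ for some $k$, $\lambda\notin\mathbb R$ and $|\lambda|>2$. The critical point is then strictly preperiodic, and $L$ has order less than one.

**Proposition 2.1 (Standard properties).** *Let $c$ be admissible and $J=J(P)$.*

*(a) $J$ equals the filled Julia set and is a dendrite, that is, a locally connected continuum containing no Jordan curve. The set $J\setminus\{\beta\}$ is connected.*

*(b) There are $\varepsilon_0,C_0,d_0>0$ and $\theta\in(0,1)$ with the following property. For all $y\in J$ and $n\ge0$, every component of $P^{-n}(D(y,\varepsilon_0))$ has diameter at most $C_0\theta^n$, and $P^n$ has degree at most $d_0$ on it.*

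For (a) see [DH] and [McM, Chapter 6], and for (b) see [CJY, Theorem 2.1]. The components in (b) are simply connected by the maximum principle.

We use the following facts about a dendrite [Nad, Chapters VIII and X]. Any two points are joined by a unique arc, and interior points of arcs are cut points. The intersection of two subcontinua is connected. The dendrite is a finite union of subcontinua of arbitrarily small diameter.

**Lemma 2.2 (Admissible parameters).** *There are admissible parameters arbitrarily close to $-2$.*

*Proof.* Choose $c_0\in\partial\mathcal M\setminus\{-2\}$ close to $-2$, and a small disc $W\ni c_0$ with $-2\notin W$. The functions $c\mapsto P^n(0)/\beta$ do not form a normal family in $W$. By Montel's theorem, $P^n(0)=\pm\beta$ for some $n$ and some $c\in W$. Then $P^{n+1}(0)=\beta$.

This parameter is not real. Indeed, for $c<-2$ the critical orbit escapes, while for $-2<c<0$ it remains in $[c,-c]$, which does not contain $\beta$. As $c=\beta-\beta^2$, the multiplier $\lambda$ is not real either. Finally, $\lambda\to4$ as $c\to-2$. ∎

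### Littlewood's inequality

**Theorem 2.3 (Lewis and Wu [LW]).** *There are absolute constants $C$ and $\tau\in(0,1/2)$ such that every polynomial $q$ of degree at most $n$ satisfies*
$$\int_{\mathbb D}\frac{|q'|}{1+|q|^2}\,dA\le Cn^{\tau}.$$

## 3. Julia sets without short arcs

In this section and the next, $c$ is admissible. Fix $r_0>0$ such that $L$ is univalent on a neighbourhood of $\overline{D(0,r_0)}$. The set
$$A=L^{-1}(J)$$
is closed, and $L$ is bounded on it. By (1.2) and the complete invariance of $J$, we have $\lambda A=A$.

**Lemma 3.1 (No analytic arcs).** *If $h$ is holomorphic and non-constant near a non-degenerate segment $I$, then $h(I)\not\subset J$.*

*Proof.* Suppose that $h(I)\subset J$. After shrinking $I$, we may assume that $\gamma=h(I)$ is an arc. We first show that $0\in P^n(\gamma)$ for some $n$.

Suppose that an arc in $J$ contains two points $x$ and $-x$, with $x\ne0$. The subarc between them is the unique arc in $J$ with these endpoints. So it is invariant under $z\mapsto-z$, and contains a fixed point of this map, namely $0$. Hence $P$ is injective on every arc in $J\setminus\{0\}$.

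If no $P^n(\gamma)$ contains $0$, it follows that every $P^n$ is injective on $\gamma$. Cover $J$ by $m$ subcontinua of diameter less than $\varepsilon_0$. The arc $P^n(\gamma)$ meets each of them in a connected set. By Proposition 2.1(b), $\operatorname{diam}\gamma\le mC_0\theta^n$ for all $n$, which is impossible.

Thus $P^N(h(x))=\beta$ for some $x\in I$ and some $N$. Composing $P^N\circ h$ with the branch of $L^{-1}$ that sends $\beta$ to $0$, we see that $A$ contains a curve
$$s\mapsto bs^p(1+O(s)),\qquad 0\le s\le s_0,$$
where $b\neq0$ and $p\geq1$. Multiply this curve by $\lambda^n$, and let $n\to\infty$ along a sequence on which $\lambda^n/|\lambda|^n$ converges. Since $A$ is closed, it contains a ray $R$ starting at $0$.

Hence $A$ contains $\lambda^jR$ for all $j\in\mathbb Z$. As $\lambda\notin\mathbb R$, these rays are either dense or divide the plane into sectors of opening at most $\pi$. Since $L$ has order less than one and is bounded on $A$, the Phragmén–Lindelöf principle shows that $L$ is constant. This is a contradiction. ∎

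**Lemma 3.2 (A uniform version).** *There is $\eta>0$ such that no segment of length $r\in(0,1]$ lies in the $\eta r$-neighbourhood of $J$.*

*Proof.* Otherwise there are segments $I_k$ of length $r_k\le1$ within distance $r_k/k$ of $J$. Since $J$ contains no segment, $r_k\to0$. Choose $x_k\in J$ within $r_k/k$ of the midpoint of $I_k$.

Fix $x=x_k$. Let $U_n$ be the component of $P^{-n}(D(P^n(x),\varepsilon_0))$ containing $x$. Let $\varphi_n\colon\mathbb D\to U_n$ be conformal with $\varphi_n(0)=x$, and put $\varrho_n=|\varphi_n'(0)|$. Then $\varrho_0=\varepsilon_0$ and $\varrho_n\to0$. The function
$$b_n=\frac{P^n\circ\varphi_n-P^n(x)}{\varepsilon_0}$$
is a Blaschke product of degree at most $d_0$, with $b_n(0)=0$.

Let $K\ge1$ be a Lipschitz constant of $P$ on the $\varepsilon_0$-neighbourhood of $J$. As $|b_n(z)|\le|z|$, we have $\varphi_n(D(0,1/K))\subset U_{n+1}$. Hence $\varrho_{n+1}\ge\varrho_n/K$. So for large $k$ there is $n=n_k$ with
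$$8r_k\le\varrho_n\le8Kr_k .$$
By Koebe's theorem, $\psi_k(z)=\varphi_n^{-1}(x_k+r_kz)$ is defined on $D(0,2)$. It takes values in $\mathbb D$, fixes $0$ and satisfies $|\psi_k'(0)|\ge1/(8K)$.

Every limit function of the $\psi_k$ is therefore non-constant. The same is true of Blaschke products of bounded degree that vanish at $0$. So, along a subsequence, the functions
$$P^{n_k}(x_k+r_kz)=P^{n_k}(x_k)+\varepsilon_0\,b_{n_k}(\psi_k(z))$$
converge locally uniformly on $D(0,2)$ to a non-constant function $h$.

We may also assume that $(I_k-x_k)/r_k$ converges to a unit segment $I$ centred at $0$. Each point of $I$ is a limit of points $z_k$ with $x_k+r_kz_k\in J$. Thus $h(I)\subset J$, contradicting Lemma 3.1. ∎

**Proposition 3.3 (Curves near $J$ are long).** *There is $\alpha>0$ with the following property. Let $0<r\le1$ and $s>0$. Every curve in the $s$-neighbourhood of $J$ whose endpoints are at least $r$ apart has length at least $r(\eta r/2s)^\alpha$.*

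*Proof.* Fix $s$, and let $\Lambda(r)\geq r$ be the infimum of the lengths of such curves. Choose an integer $m\geq2$ with $2/\sqrt m<\eta/2$. We claim that
$$\Lambda(r)\ge(m+1)\Lambda(r/m)\qquad\text{whenever }s\le\eta r/2.\tag{3.1}$$

Consider such a curve, truncated so that its endpoints $z_0$ and $z'$ are exactly $r$ apart. Let $z_{j+1}$ be the first point of the curve after $z_j$ at distance $r/m$ from $z_j$. This process stops at some $z_N$, and then $|z'-z_N|<r/m$. The curve has length at least $N\Lambda(r/m)$.

Suppose that $N\le m$. Then the polygon $z_0,\dots,z_N,z'$ has length at most $(1+1/m)r$. So it lies in an ellipse with foci $z_0,z'$ and minor semi-axis at most $r/\sqrt m$. Every point of the segment $[z_0,z']$ is the orthogonal projection of a point of the polygon. Hence this segment lies within distance
$$r/\sqrt m+r/m+s<\eta r$$
of $J$. This contradicts Lemma 3.2, and (3.1) follows.

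Define $\alpha$ by $m^{1+\alpha}=m+1$, and let $j\ge0$ be minimal with $m^j>\eta r/(2s)$. Applying (3.1) $j$ times, we obtain
$$\Lambda(r)\ge(m+1)^j\,r/m^j=r\,m^{j\alpha}\geq r(\eta r/2s)^\alpha.\qquad∎$$

## 4. A lower bound

*Proof of Theorem 1.1.* By Lemma 2.2 we can choose an admissible $c$ with $\log2/\log|\lambda|\le\rho$. Then $f(z)=(L(z)-\beta)/z$ is entire and has order at most $\rho$.

We first show that $0$ is an asymptotic value. Let $\omega\subset A\cap D(0,r_0/|\lambda|)$ be an arc starting at $0$. Then $L(\omega)$ and $L(\lambda\omega)$ are arcs in $J$ starting at $\beta$. Since $\beta$ is not a cut point of $J$, they have a further point in common. So there is $b\ne0$ such that $b$ and $b/\lambda$ both lie on $\omega$.

Let $\omega'\not\ni0$ be the subarc of $\omega$ between these two points. The arcs $\lambda^n\omega'$, $n\ge0$, join up to form a path in $A$. On this path $L$ is bounded, so $f\to0$.

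Now let $\Gamma$ be any path on which $f$ is bounded. For large $n$ it has a subcurve $\gamma_n$ that lies in the annulus
$$r_0|\lambda|^{n-1}\le|z|\le r_0|\lambda|^n$$
and joins its two boundary circles. Put $\gamma_n'=L(\lambda^{-n}\gamma_n)$. As $L$ is bi-Lipschitz on $\overline{D(0,r_0)}$, the distance between the endpoints of $\gamma_n'$ is bounded below independently of $n$. Also
$$\operatorname{length}(\gamma_n)\ge\mathrm{const}\cdot|\lambda|^n\operatorname{length}(\gamma_n').\tag{4.1}$$

Let $\zeta=L(\lambda^{-n}z)$, with $z\in\gamma_n$. By (1.2),
$$|P^n(\zeta)|=|L(z)|=|\beta+zf(z)|\le\mathrm{const}\cdot|\lambda|^n .$$
Since $|c|\le2$, we have $|P(w)|\ge|w|^{3/2}$ for $|w|\ge3$. Let $j=\lfloor n/2\rfloor$. If $|P^j(\zeta)|>3$, then $|P^n(\zeta)|\ge3^{(3/2)^{n/2}}$, which is impossible for large $n$. Thus $|P^j(\zeta)|\le3$.

The compact sets $P^{-N}(\overline{D(0,3)})$ decrease to $J$. So one of them, with index $N_0$ say, lies in the $\varepsilon_0$-neighbourhood of $J$. Hence $P^{j-N_0}(\zeta)\in D(y,\varepsilon_0)$ for some $y\in J$. The component of $P^{-(j-N_0)}(D(y,\varepsilon_0))$ containing $\zeta$ also contains a preimage of $y$. By Proposition 2.1(b),
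$$\operatorname{dist}(\zeta,J)\le\mathrm{const}\cdot\theta^{n/2}\qquad\text{for all }\zeta\in\gamma_n'.$$

Proposition 3.3 and (4.1) now give
$$\ell(r_0|\lambda|^n,\Gamma)\ge\mathrm{const}\cdot|\lambda|^n\theta^{-\alpha n/2}$$
for all large $n$. As $\ell(r,\Gamma)$ is non-decreasing in $r$, the theorem holds for every
$$0<\delta<\frac{\alpha\log(1/\theta)}{2\log|\lambda|}.\qquad∎$$

## 5. An upper bound for finite asymptotic values

*Proof of Theorem 1.2.* We may assume that $a=0$. Fix a path on which $f\to0$, and let $U(t)$ be the component of $\{|f|<t\}$ containing a tail of this path. For small $t$, the set $U(t)$ misses any given circle on which $f$ has no zeros. Since $U(t)$ is connected and unbounded, $\operatorname{dist}(0,U(t))\to\infty$ as $t\to0$.

Put $m_j=\log M(2^{j+2})$, and let $\ell_j(t)$ be the length of $\{|f|=t\}\cap\overline{D(0,2^j)}$. Below, $j\geq j_0$ is large and $\varepsilon\le1/2$. All constants are independent of $j$ and $\varepsilon$.

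**Claim.** *If $U(2\varepsilon)$ meets $\overline{D(0,2^j)}$, then $\int_\varepsilon^{2\varepsilon}\ell_j(t)\,dt\le C\varepsilon\,2^jm_j^{\tau}$.*

Indeed, in this case $|f|\le2\varepsilon$ on a curve that crosses the annulus $2^j\le|z|\le2^{j+1}$. Fix a point $z_*$ with $f(z_*)\ne0$. By Beurling's projection theorem, the harmonic measure of the curve in $D(0,2^{j+2})$, seen from $z_*$, is bounded below. The two-constants theorem therefore gives $\log(1/\varepsilon)\le Cm_j$.

By Cauchy's estimates, $f$ then has a Taylor polynomial $T$ of degree at most $Cm_j$ with
$$|f-T|\le\varepsilon,\qquad|f'-T'|\le\varepsilon2^{-j}\qquad\text{on }\overline{D(0,2^j)}.$$
Put $q=T/\varepsilon$. At the points of this disc where $|f|\le2\varepsilon$, we have $|q|\le3$, and hence
$$\frac{|f'|}{\varepsilon}\le\frac{10|q'|}{1+|q|^2}+2^{-j}.$$
The claim follows from the co-area formula and Theorem 2.3, applied to $q(2^jz)$.

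Divide the estimate of the claim by $j^22^jm_j^\tau$ and sum over $j$. We find $t\in(\varepsilon,2\varepsilon)$, not the modulus of a critical value, such that
$$\ell_j(t)\le Cj^22^jm_j^\tau\tag{5.1}$$
for all $j\geq j_0$ for which $U(2\varepsilon)$ meets $\overline{D(0,2^j)}$. Choose such levels $t_k\searrow0$, so small that $U_k=U(t_k)$ is disjoint from $\overline{D(0,2^{k+1})}$.

Let $Z$ be the union of $[0,\infty)$ and the circles $\{|z|=2^j\}$, $j\ge0$. The set
$$G_k=\overline{U_k}\cap\big(Z\cup\{|f|=t_k\}\big)$$
is a locally finite graph. Pick $p_k\in Z\cap U_k$, and join $p_k$ to $p_{k+1}$ by a polygon in $U_k$ that meets $Z$ in finitely many points.

Between two consecutive such points, the polygon lies in a component $V$ of $U_k\setminus Z$. The components of $\mathbb C\setminus Z$ are bounded and simply connected, and by the maximum principle so is $V$. Hence $\partial V$ is a connected subset of $G_k$. It follows that $p_k$ and $p_{k+1}$ are joined by a simple arc in $G_k$.

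These arcs form a path $\Gamma$ on which $f\to0$. Fewer than $j$ of them meet $\overline{D(0,2^j)}$. By (5.1), each contributes length $O(j^22^jm_j^\tau)$ in this disc. So $\ell(2^j,\Gamma)=O(j^32^jm_j^\tau)$, as required. ∎

*Proof of Corollary 1.3.* By Theorems 1.1 and 1.2, $1<E(\rho)\le1+\tau\rho$ for $\rho>1/2$. Hence
$$\kappa=\sup_{\rho>1/2}\frac{E(\rho)-1}{\rho}\in(0,\tau].$$

If $f$ has order at most $\rho$ and asymptotic value $a$, then $f_k(z)=f(z^k)$ has order at most $k\rho$ and asymptotic value $a$. If $f_k\to a$ on $\Gamma$, then $f\to a$ on the image $\Gamma^k$ of $\Gamma$ under $z\mapsto z^k$. Moreover,
$$\ell(r^k,\Gamma^k)\le kr^{k-1}\ell(r,\Gamma).$$
Thus $e(f_k,a)-1\ge k(e(f,a)-1)$, and so $E(k\rho)-1\ge k(E(\rho)-1)$. As $E$ is non-decreasing, it follows that $(E(\rho)-1)/\rho\to\kappa$. ∎

## 6. Short paths to infinity

Theorem 1.4 is the case $v=\log^+|f|$ of the following result. In this section, $\lesssim$ denotes an inequality up to an absolute constant.

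**Theorem 6.1 (Short paths for subharmonic functions).** *Let $v\ge0$ be continuous, subharmonic and non-constant on $\mathbb C$, and put $B(r)=\max_{|z|\le r}v(z)$. Then $v\to\infty$ along a path $\Gamma$ with $\ell(r,\Gamma)\lesssim r\sqrt{\log B(r)}$ for all large $r$.*

The path will consist of steps, most of which double the value of $v$. A step of length $\delta$ uses up an area of about $\delta^2$, and the square root comes from the Cauchy–Schwarz inequality.

The *inner distance* between two points of an open set is the infimum of the lengths of curves joining them in that set. Open balls for this distance are called *inner balls*.

**Lemma 6.2 (Growth lemma).** *There is an absolute constant $\varepsilon_1\in(0,1)$ with the following property. Let $V$ be continuous and subharmonic on $\mathbb C$, and let $V(\zeta)\ge t>0$. Let $U$ be the inner ball of radius $\delta$ about $\zeta$ in $\{V>t/2\}$. If $V\le2t$ on $U$, then $\operatorname{area}(U)\ge\varepsilon_1\delta^2$.*

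*Proof.* We may take $t=1$. Let $\Omega$ be the component of $\{V>1/2\}$ containing $\zeta$, and let $d$ be the inner distance from $\zeta$. Then $d$ is locally $1$-Lipschitz on $\Omega$. Set
$$a_j=\tfrac78-2^{-j-3},\qquad\delta_j=\tfrac\delta2(1+2^{-j}),\qquad E_j=\{d<\delta_j,\ V>a_j\},$$
and let $A_j$ be the area of $E_j$.

Let $w=(V-a_j)^+$. Let $\chi$ be the piecewise linear function of $d$ that equals $1$ for $d\le\delta_{j+1}$ and $0$ for $d\ge\delta_j$. Then $\chi w$ has compact support in $\Omega$ and vanishes outside $E_j$.

Since $w$ is non-negative, continuous and subharmonic, it belongs to $W^{1,2}_{\rm loc}$, and $\int\nabla w\cdot\nabla(\chi^2w)\le0$. Therefore
$$\int|\nabla(\chi w)|^2\le\int w^2|\nabla\chi|^2\lesssim4^j\delta^{-2}A_j .$$
The Faber–Krahn inequality gives $\int(\chi w)^2\lesssim A_j\int|\nabla(\chi w)|^2$. As $\chi w\ge2^{-j-4}$ on $E_{j+1}$, we obtain
$$A_{j+1}\le C\,16^j\delta^{-2}A_j^2$$
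with an absolute constant $C\geq1$.

If $A_0\le\delta^2/(16C)$, then $A_j\le16^{-j}A_0$ for all $j$, by induction. This is impossible, because all the sets $E_j$ contain a fixed neighbourhood of $\zeta$. ∎

We now use the cylindrical metric $|dz|/|z|$. For $t>0$, let $U_t(z,\delta)$ be the inner ball in $\{z\ne0\colon v(z)>t/2\}$ with respect to this metric. It is the image under $\exp$ of a Euclidean inner ball for the function $V=v\circ\exp$. For $\delta\le1$, the exponential map is injective on the latter ball. So Lemma 6.2 gives the following.

$$\text{If }v(z)\ge t,\ \delta\le1\text{ and }v\le2t\text{ on }U_t(z,\delta),\text{ then }\operatorname{area}_{\rm cyl}U_t(z,\delta)\ge\varepsilon_1\delta^2.\tag{6.1}$$

**Lemma 6.3 (One step).** *There are absolute constants $T>b>1$ with the following property. Let $z\ne0$ and $t=v(z)>0$. Then there is $\sigma\in(0,T]$ such that $v<2t$ on $U_t(z,\sigma)$. Furthermore, there is a curve in $\{v>t/2\}$, of cylindrical length at most $2\sigma$, from $z$ to a point $z'$ such that one of the following holds:*

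*(I) $v(z')=2t$;*

*(II) $\sigma=T$, $v(z')\ge t$, $|z'|\ge2|z|$ and $B(e^{-b}|z|)\le2t$.*

*Proof.* Put $b=5\pi/\varepsilon_1$. Choose an integer $m>2\pi(b+3)/\varepsilon_1$, and let $T=b+2m+1$. If the inner distance from $z$ to $\{v\ge2t\}$ is at most $T$, we let $\sigma$ be this distance and obtain (I). So suppose that it exceeds $T$, and put $\sigma=T$.

By Lemma 6.2, the inner ball of radius $b$ about $\log z$ has area at least $\varepsilon_1b^2>4\pi b$. It lies in a vertical strip of width $2b$, so $\exp$ is not injective on it. Hence $U_t(z,b)$ contains a closed curve $\gamma$ with non-zero winding number about $0$.

Let $W$ be the component of $\mathbb C\setminus\gamma$ containing $0$. It is bounded and contains $D(0,e^{-b}|z|)$. By the maximum principle, $B(e^{-b}|z|)\le2t$.

For $s=b,b+2,\dots,b+2m$, apply the maximum principle to the bounded open set $U_t(z,s)\cup W$. It has a boundary point $w_s$ with $v(w_s)\ge t$. This point lies neither in $W$ nor on $\partial W\subset\gamma$. So $|w_s|\ge e^{-b}|z|$, and the inner distance from $z$ to $w_s$ is exactly $s$.

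The $m+1$ balls $U_t(w_s,1)$ are therefore pairwise disjoint and contained in $U_t(z,T)$. By (6.1), each has cylindrical area at least $\varepsilon_1$. If $|w_s|<2|z|$ for all $s$, then they lie in an annulus of cylindrical area at most $2\pi(b+3)$, contrary to the choice of $m$. So some $z'=w_s$ satisfies (II). ∎

*Proof of Theorem 6.1.* Start at a point $z_0\ne0$ with $v(z_0)>0$, and apply Lemma 6.3 repeatedly. We obtain points $z_k$, non-decreasing values $t_k=v(z_k)$, numbers $\sigma_k$, and curves $\gamma_k$ from $z_k$ to $z_{k+1}$. Each index $k$ is of type (I) or of type (II).

If infinitely many indices are of type (I), then $t_k\to\infty$. Otherwise $z_k\to\infty$, and again $t_k\geq B(e^{-b}|z_k|)/2\to\infty$. Since $v>t_k/2$ on $\gamma_k$, these curves form a path $\Gamma$ on which $v\to\infty$.

Fix a large $r$, and let $\mathcal K$ be the finite set of $k$ for which $\gamma_k$ meets $\overline{D(0,r)}$. For $k\in\mathcal K$,
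$$t_k<2B(r),\qquad|z_k|\lesssim r,\qquad\operatorname{length}(\gamma_k)\lesssim\sigma_k|z_k| .$$
By (6.1), the ball $U_k=U_{t_k}(z_k,\min(\sigma_k,1))$ has Euclidean area $\gtrsim\sigma_k^2|z_k|^2$. It lies in $\{t_k/2<v<2t_k\}$, and in a disc about $0$ of radius $\lesssim r$.

Define $\mathcal K'\subset\mathcal K$ as follows. Keep all indices of type (I). From each maximal block of consecutive integers of type (II), keep only the largest element of $\mathcal K$, if there is one. Within such a block, $|z_k|$ at least doubles at each step. Hence
$$\ell(r,\Gamma)\lesssim\sum_{k\in\mathcal K'}\sigma_k|z_k| .$$

If $k_1<k_2<k_3$ belong to $\mathcal K'$, then $[k_1,k_3)$ contains an index of type (I), and so $t_{k_3}\ge2t_{k_1}$. It follows that $\#\mathcal K'\lesssim\log B(r)$ for large $r$. It also follows that no point belongs to more than four of the balls $U_k$, $k\in\mathcal K'$. By the Cauchy–Schwarz inequality,
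$$\ell(r,\Gamma)\lesssim(\#\mathcal K')^{1/2}\Big(\sum_{k\in\mathcal K'}\operatorname{area}(U_k)\Big)^{1/2}\lesssim r\sqrt{\log B(r)}.\qquad∎$$

**Remark 6.4 (Direct singularities).** Suppose that $f$ omits $a\in\mathbb C$ on some component $U$ of $\{|f-a|<t\}$. Let $v=\log(t/|f-a|)$ on $U$ and $v=0$ elsewhere. Poisson's inequality and the first main theorem give $B(r)\le3\log M(2r)+O(1)$. By Theorem 6.1, $f\to a$ along a path with $\ell(r,\Gamma)=O(r\sqrt{\log\log M(2r)})$. So the phenomenon in Theorem 1.1 can only come from indirect singularities of $f^{-1}$.

## 7. An entire function with no shorter paths

For an integer $N\ge2$, consider the spiral
$$K_N=\{(1+s/N)e^{2\pi is}\colon0\le s\le N\}.$$
Let $\gamma$ be a curve that crosses the annulus $1<|z|<2$ and avoids $K_N$. Along $\gamma$, a continuous branch of $N(|z|-1)-\arg z/(2\pi)$ takes no integer value inside the annulus. Hence
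$$\operatorname{length}(\gamma)\ge2\pi(N-1).\tag{7.1}$$

**Lemma 7.1 (Polynomials that are small on a spiral).** *There is an absolute constant $C_1$ such that, for every $N\geq2$, some polynomial $p$ of degree at most $e^{C_1N^2}$ satisfies*
$$p(0)=1,\qquad|p|\le\tfrac12\ \text{on }K_N,\qquad|p|\le e^{C_1N^2}\ \text{on }\overline{D(0,1/2)}.$$

*Proof.* Let $\Phi$ map $\mathbb C\setminus K_N$ conformally onto $\{|w|>1\}$, fixing $\infty$. Put $G=\log|\Phi|$ and $g=G(0)$. As $K_N\subset\overline{D(0,2)}$ has capacity at least $1/4$, we have $g\le\log8$ and $G(3)\ge\log(3/2)$.

The points $0$ and $3$ are joined by a curve of length $O(N)$ that runs midway between the turns of the spiral, at distance at least $\mathrm{const}/N$ from $K_N$. Applying Harnack's inequality $O(N^2)$ times gives $g\ge e^{-CN^2}$.

Let $F_n$ be the Faber polynomial of $K_N$, that is, the polynomial part of $\Phi^n$ at infinity. By [KP], $|F_n|\le A_0n$ on $K_N$, where $A_0$ is an absolute constant. The maximum principle, applied to $F_n-\Phi^n$, gives
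$$|F_n(0)|\ge e^{ng}-A_0n-1.$$
Take $n=\lceil A_1N^2/g\rceil$, where $A_1$ is a sufficiently large absolute constant. Then $|F_n(0)|\ge2A_0n$, and both $\log n$ and $ng$ are $O(N^2)$.

Put $p=F_n/F_n(0)$, so that $|p|\le1/2$ on $K_N$. The Bernstein–Walsh inequality gives $|p|\le e^{nG}$. Finally, $G\le3g$ on $\overline{D(0,1/2)}$ by Harnack's inequality. ∎

*Proof of Theorem 1.5.* Let $\varepsilon=\min(\rho,1)/4$. Given a large $N$, define $r$ by $r^\varepsilon=e^{C_1N^2}$. With $p$ as in Lemma 7.1, put
$$q(z)=p(z/r)^m,\qquad m=\lceil(\log r)^2\rceil .$$
This polynomial has the following three properties.

1. For $|z|\le\sqrt r$, the Schwarz lemma gives $|p(z/r)-1|\le4r^{-1/4}$. So the maximum of $|q-1|$ on this disc tends to $0$ as $N\to\infty$.
2. For $|z|\ge\sqrt r$, we have
$$\log|q(z)|\le m\big(\varepsilon\log r+r^\varepsilon\log^+(2|z|/r)\big)\le C|z|^{2\varepsilon}(\log|z|)^3,$$
where $C$ is independent of $N$.
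3. On $rK_N$ we have $|q|\le2^{-(\log r)^2}$, which decays faster than any power of $r$.

We can therefore choose $N_k$ inductively, with corresponding $r_k$ and $q_k$, such that $\sqrt{r_k}\ge\max(e^k,2r_{k-1})$ and
$$|q_k-1|\le2^{-k}\ \text{on }\overline{D(0,\sqrt{r_k})},\qquad|q_1\cdots q_k|\le\tfrac1{10}\ \text{on }r_kK_{N_k}.$$
The product $f=\prod_kq_k$ is entire. It satisfies $f(0)=1$ and $|f|\le e/10<1/2$ on every spiral $r_kK_{N_k}$, so it is transcendental. At most $\log|z|$ indices $k$ satisfy $\sqrt{r_k}\le|z|$. By property 2, the order of $f$ is thus at most $2\varepsilon\le\rho$.

A path $\Gamma$ on which $f\to\infty$ avoids $r_kK_{N_k}$ for all large $k$. By (7.1),
$$\ell(2r_k,\Gamma)\ge2\pi(N_k-1)r_k .$$
Since $N_k=\sqrt{(\varepsilon/C_1)\log r_k}$, the theorem follows. ∎

## References

[BJ] C. J. Bishop and P. W. Jones, *Wiggly sets and limit sets*, Ark. Mat. 35 (1997), 201–224.

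[Cha] K.-H. Chang, *Asymptotic values of entire and meromorphic functions*, Sci. Sinica 20 (1977), 720–739.

[CJY] L. Carleson, P. W. Jones and J.-C. Yoccoz, *Julia and John*, Bol. Soc. Brasil. Mat. 25 (1994), 1–30.

[DG] E. De Giorgi, *Sulla differenziabilità e l'analiticità delle estremali degli integrali multipli regolari*, Mem. Accad. Sci. Torino 3 (1957), 25–43.

[DH] A. Douady and J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. Orsay, 1984–85.

[DR] A. DeZotti and L. Rempe-Gillen, *Eventual hyperbolic dimension of entire functions and Poincaré functions of polynomials*, arXiv:2001.06353.

[ER] A. Epstein and L. Rempe-Gillen, *On invariance of order and the area property for finite-type entire functions*, Ann. Acad. Sci. Fenn. Math. 40 (2015), 573–599.

[Ere] A. Eremenko, *Lower estimate in Littlewood's conjecture on the mean spherical derivative of a polynomial and iteration theory*, Proc. Amer. Math. Soc. 112 (1991), 713–715.

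[GE] A. A. Gol'dberg and A. Eremenko, *On asymptotic curves of entire functions of finite order*, Mat. Sb. 109 (1979), 555–581.

[Gey] L. Geyer, *On the exceptional set in a conditional theorem of Littlewood*, Bull. London Math. Soc. 46 (2014).

[Hay] W. K. Hayman, *Slowly growing integral and subharmonic functions*, Comment. Math. Helv. 34 (1960), 75–84.

[HL] W. K. Hayman and E. F. Lingham, *Research Problems in Function Theory*, Fiftieth Anniversary Edition, Springer, 2019.

[KP] T. Kövari and Ch. Pommerenke, *On Faber polynomials and Faber expansions*, Math. Z. 99 (1967), 193–206.

[LRW] J. Lewis, J. Rossi and A. Weitsman, *On the growth of subharmonic functions along paths*, Ark. Mat. 22 (1984), 109–119.

[LW] J. L. Lewis and J.-M. Wu, *On conjectures of Arakelyan and Littlewood*, J. Analyse Math. 50 (1988), 259–283.

[McM] C. T. McMullen, *Complex Dynamics and Renormalization*, Princeton University Press, 1994.

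[Nad] S. B. Nadler, *Continuum Theory: An Introduction*, Marcel Dekker, 1992.

[Top] S. Toppila, *On the length of asymptotic paths of entire functions of order zero*, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 13–15.

[Wu] J.-M. Wu, *Length of paths for subharmonic functions*, J. London Math. Soc. 32 (1985), 497–505.
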